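\documentclass[12pt,oneside]{article}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ipd}[2]{\langle#1,#2\rangle}
\renewcommand{\epsilon}{\varepsilon}

\title{On the weakest magnetic fields which confine spin $1/2$ particles}
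\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how fast a magnetic field $B$ must grow at the boundary of a smooth bounded domain in $\R^3$ if the Pauli or Dirac operator is to be essentially self-adjoint. With $d$ the distance to the boundary, either operator requires $\limsup d^2\abs{B}\ge1/2$ at every boundary point. On every such domain there is a field which gives equality and confines both. For the Pauli operator this is one third of the constant known for radial fields of fixed sign in the plane.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary, and let $d(x)$ be the distance from $x$ to $\partial\Omega$. Take a magnetic potential $A\in C^\infty(\Omega,\R^3)$, with no restriction on its behaviour at $\partial\Omega$, and put $B=\Curl A$ and $P=-\ri\nabla-A$. The Weyl-Dirac and Pauli operators are
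\[
\D_A=\sigma.P\quad\text{and}\quad\HH_A=\D_A^2=P^2-\sigma.B,
\]
where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. We give both the domain $C_0^\infty(\Omega,\C^2)$, on which they are symmetric in $L^2(\Omega,\C^2)$. When one of them is essentially self-adjoint its dynamics needs no boundary condition, and we say the field \emph{confines} the particle to $\Omega$. This property is gauge invariant.

The operator $\D_A$ is essentially self-adjoint iff the equations $\D_A\psi=\pm\ri\psi$ have no non-trivial solutions in $L^2$. As $\HH_A\ge0$, the corresponding condition for $\HH_A$ involves the equation $\HH_A\psi=-\psi$ (see \cite[Theorem X.26]{RS}). Solutions of the former equations solve the latter, so
\begin{equation}\label{eq:PtoD}
\text{if $\HH_A$ is essentially self-adjoint then so is $\D_A$.}
\end{equation}

Purely magnetic confinement was first studied for spinless particles. Colin de Verdi\`ere and Truc (\cite{CT}) showed that $P^2$ is essentially self-adjoint if $\abs{B}\ge(1+\eta)d^{-2}$ for some $\eta>0$ and the direction of $B$ extends continuously to the boundary; they also asked for the optimal constant. With spin the problem changes, since the term $-\sigma.B$ can cancel the barrier produced by $P^2$. Nenciu and Nenciu (\cite{NN2}) treated the Pauli operator for radial fields on a disc; for a field $\lambda d^{-2}$ the threshold is $\lambda=3/2$. Nenciu, Nenciu and Obermeyer (\cite{NNO}) proved that the Dirac operator on a planar domain is essentially self-adjoint if $B\ge\frac12d^{-2}$ near the boundary, and used radial fields on a disc to show that $\frac12$ cannot be lowered in this condition. Their proof rests on supersymmetry, which is not available in three dimensions. Apart from symmetric cases which reduce to a lower dimension, they leave the three-dimensional problem open.

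Our aim is to find the least growth of $B$ which is compatible with confinement in three dimensions. We make no assumption on the symmetry or direction of the field, or on the topology of the domain. The answer is the same for both operators.

\begin{thm}\label{thm:main}
Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary.
\begin{enumerate}
\item[\textup{(i)}] If $A\in C^\infty(\Omega,\R^3)$ and either $\D_A$ or $\HH_A$ is essentially self-adjoint, then
\begin{equation}\label{eq:threshold}
\limsup_{x\to x_0}d(x)^2\abs{B(x)}\ge\frac12\quad\text{for every $x_0\in\partial\Omega$.}
\end{equation}
\item[\textup{(ii)}] There exists $A\in C^\infty(\Omega,\R^3)$ for which $\D_A$ and $\HH_A$ are both essentially self-adjoint and equality holds in \eqref{eq:threshold} for every $x_0\in\partial\Omega$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:main}
For either operator, a confining field with $\abs{B}\le\lambda d^{-2}$ throughout $\Omega$ exists if $\lambda>1/2$, and does not exist if $\lambda<1/2$.
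\end{cor}

\begin{rem}\label{rem:model}
A flat model explains why the constant $3/2$ can be beaten. Take $A=(0,-\lambda/x_1,0)$ on $\{x_1>0\}$, with $\lambda>0$. On spinors depending only on $x_1$ the Pauli operator splits into the two operators
\[
-\nabla_1^2+(\lambda^2\mp\lambda)x_1^{-2}.
\]
These are in the limit point case at $0$ iff $\lambda^2\mp\lambda\ge3/4$ (see \cite[Theorem X.10]{RS}). Thus spin antiparallel to $B$ is stopped once $\lambda\ge1/2$, while parallel spin needs $\lambda\ge3/2$. The field in Theorem \ref{thm:main}(ii) reverses infinitely often, so each spin component meets layers in which it is the antiparallel one.
\end{rem}

\begin{rem}
The usual $4\times4$ Dirac operator with mass is unitarily equivalent to a bounded perturbation of $\D_A\oplus(-\D_A)$, so our results also apply to it. Bounded electric potentials can be added throughout. We do not decide whether confinement is possible under the exact bound $\abs{B}\le\frac12d^{-2}$, and we do not characterise all confining fields.
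\end{rem}

The idea behind part (ii) comes from Elton's work on zero modes (\cite[Section 5]{El}). There $B$ is parallel to a conformal Killing field whose curl is orthogonal to it. Up to a weight, the anticommutator of $\D_A$ with the spin $S$ in the direction of the field is a derivative $Q$ along the field lines, and $Q$ commutes with $\D_A$. The two spin components then decouple, whatever the strength and sign of the field. A general boundary is not tangent to any conformal Killing field. However it locally carries a unit field which satisfies the transverse part of Killing's equation up to an error $O(d)$ (Section \ref{sec:frames}). For fields of size $d^{-2}$ this is just enough to keep a usable form of the decoupling (Section \ref{sec:symm}). In Section \ref{sec:walls} we build a potential from pairs of opposite magnetic walls, and in Section \ref{sec:reg} we cut off each spin component at its own wall. Only a small patch of the boundary is treated at a time, so the Euler characteristic of $\partial\Omega$ plays no role.

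Part (i) depends on an integrated Kato inequality with the optimal constant, which is proved in Section \ref{sec:kato}. Both parts are completed in Section \ref{sec:proof}.

Several other ingredients have earlier sources. Fields pulled back from two dimensions by a conformal submersion were used by Erd\H{o}s and Solovej in \cite{ES1}; they split spinors along a strong field of varying direction in \cite{ES2}. Potentials of size $d^{-1}$ appear in \cite{CT}, and the use of Agmon weights for confinement goes back to \cite{NN1}. Self-adjointness criteria which involve only a sequence of shells are classical (see \cite{EEM}). For precursors of the Kato inequality see Remark \ref{rem:kato}.

\subsubsection*{Notation}

The indices $i,j$ run over $\{1,2,3\}$ and are summed when repeated. For a vector field $X$ we write $\nabla_X=X.\nabla$, $P_X=X.P$ and $\sigma_X=\sigma.X$, so that
\begin{equation}\label{eq:pauli}
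\sigma_X\sigma_Y=X.Y+\ri\sigma_{X\times Y}.
\end{equation}
The inner products of $\C^2$ and $L^2$ are $\ipd{\cdot}{\cdot}$ and $(\cdot,\cdot)$, and $\norm{\cdot}$ is the $L^2$ norm. We usually drop the subscript $A$; the closure of $\D$ is $\overline{\D}$.

For compactly supported spinors $u\in H^1$ we have
\begin{equation}\label{eq:lich}
\norm{\D u}^2=\norm{Pu}^2-(u,\sigma.B\,u).
\end{equation}
If $u$ is smooth and $\zeta$ is real, Lipschitz and compactly supported, then
\begin{equation}\label{eq:ims}
\norm{\D(\zeta u)}^2=\norm{\abs{\nabla\zeta}u}^2+\re(\HH u,\zeta^2u).
\end{equation}
Indeed, with $c=-\ri\sigma.\nabla\zeta$ we have $(\D u,\D(\zeta^2u))=(\D(\zeta u)-cu,\D(\zeta u)+cu)$.

Fix a smooth non-decreasing $\vartheta:\R\to[0,1]$ with $\vartheta(t)=0$ for $t\le1$, $\vartheta(t)=1$ for $t\ge2$, and $\vartheta'\le2$. In Sections \ref{sec:frames} to \ref{sec:reg}, $C$ denotes constants which depend only on $\Omega$ and the choices made in Section \ref{sec:frames}. In particular they are independent of $A$.

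\section{Frames at the boundary}\label{sec:frames}

Let $\pi(x)$ be the point of $\partial\Omega$ nearest to $x$. Choose $d_0\in(0,1)$ so that $(\pi,d)$ is a diffeomorphism from the collar $\{x\in\overline\Omega:d(x)\le d_0\}$ onto $\partial\Omega\times[0,d_0]$. We use this map to regard sets of the form $W\times I$ as subsets of $\Omega$, and we extend functions on $\partial\Omega$ to the collar by composing with $\pi$. Put $\nu=\nabla d$, so $\abs{\nu}=1$ and $\nabla_\nu\nu=0$.

Near any point of $\partial\Omega$ there is a smooth function whose gradient in $\partial\Omega$ has length $1$; the geodesic distance from a nearby point is an example. Hence we can cover $\partial\Omega$ by finitely many open sets $W_\alpha$, each with such a function $y_\alpha$ defined near $\overline{W_\alpha}$. Choose open sets $W_\alpha'$ which still cover $\partial\Omega$ and satisfy $\overline{W'_\alpha}\subset W_\alpha$. Also choose $[0,1]$-valued functions $\varphi_\alpha,\widetilde\varphi_\alpha\in C_0^\infty(W'_\alpha)$ and $\beta_\alpha\in C^\infty_0(W_\alpha)$ with
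\[
\sum_\alpha\varphi_\alpha=1,\qquad
\widetilde\varphi_\alpha=1\ \text{on $\supp\varphi_\alpha$},\qquad
\beta_\alpha=1\ \text{on $W_\alpha'$}.
\]
The index $\alpha$ is omitted when it is fixed.

On $\overline W\times[0,d_0]$ the vector $\nabla y$ is non-zero and orthogonal to $\nu$. Set
\[
h=\abs{\nabla y},\qquad E=h^{-1}\nabla y,\qquad N=\nu\times E.
\]
Then $(\nu,E,N)$ is a positively oriented orthonormal frame which is smooth up to the boundary, and $h=1$ where $d=0$. For any smooth function $a$ of one variable,
\begin{equation}\label{eq:curl}
\Curl\bigl(a(d)\nabla y\bigr)=a'(d)\,hN.
\end{equation}

\begin{lem}\label{lem:frame}
On $W\times(0,d_0)$ we have
\[
\nabla_\nu N=\tau E\quad\text{and}\quad\nabla_EN=-\tau\nu+\gamma E,
\]
where $\abs{\tau}\le C$ and $\abs{\gamma}\le Cd$.
\end{lem}

\begin{proof}
Derivatives of $N$ are orthogonal to $N$, while $\nu.\nabla_\nu N=-N.\nabla_\nu\nu=0$. Thus $\nabla_\nu N=\tau E$ with $\tau=-N.\nabla_\nu E$. Differentiating $\nabla d.\nabla y=0$ along $N$, and using the symmetry of the Hessians of $d$ and $y$, gives
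\[
h\,N.\nabla_E\nu+h\,N.\nabla_\nu E=0.
\]
Hence $\nu.\nabla_EN=-N.\nabla_E\nu=-\tau$. The symmetry of the Hessian of $y$ also gives $h\,N.\nabla_EE=E.\nabla_N(hE)=\nabla_Nh$, so $\gamma=E.\nabla_EN=-h^{-1}\nabla_Nh$. On $\partial\Omega$ we have $h=1$ and $N$ is tangential. Therefore the smooth function $\gamma$ vanishes where $d=0$.
\end{proof}

\section{Approximate symmetries}\label{sec:symm}

In this section $U\subset W\times(0,d_0)$ is an open set on which $B=bN$ for some real function $b$. Following \cite{El} we introduce
\[
S=\sigma_N,\qquad\Pi_\pm=\tfrac12(I_2\pm S),\qquad
Q=P_N-\tfrac{\ri}2\Div N+\tfrac12\sigma.\Curl N.
\]
The $\Pi_\pm$ are complementary orthogonal projections at each point. From \eqref{eq:pauli} we get
\begin{equation}\label{eq:anti}
\{\D,S\}=2P_N-\ri\sigma_i\sigma_j\nabla_iN_j=2Q.
\end{equation}
Since $\sigma.B=bS$ commutes with $S$ on $U$, it follows that
\begin{equation}\label{eq:comm}
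2[\D,Q]=[\HH,S]=[P^2,S]=-2\ri(\nabla_iS)P_i-\Delta S.
\end{equation}
Thus $Q$ need not commute with $\D$. Nevertheless the commutator can be controlled by $\D$, apart from a term which carries a factor $d$.

\begin{prop}\label{prop:decouple}
If $v$ is a smooth spinor with $Sv=\pm v$ on $U$, then at each point of $U$
\[
\abs{\Pi_\mp\HH v}\le C\bigl(\abs{\D v}+\abs{v}+d\abs{Pv}\bigr).
\]
\end{prop}

\begin{proof}
We have $[\HH,S]v=\pm2\Pi_\mp\HH v$, so by \eqref{eq:comm} it is enough to bound $(\nabla_iS)P_iv$. Expanding in the frame $(\nu,E,N)$, Lemma \ref{lem:frame} gives
\[
(\nabla_iS)P_i=\sigma.(\nabla_NN)P_N+\tau(\sigma_EP_\nu-\sigma_\nu P_E)+\gamma\sigma_EP_E.
\]
On the other hand \eqref{eq:pauli} gives $S\D=P_N+\ri(\sigma_EP_\nu-\sigma_\nu P_E)$. Hence
\[
\abs{(\nabla_iS)P_iv}\le C\bigl(\abs{P_Nv}+\abs{\D v}+d\abs{Pv}\bigr).
\]
Finally $Qv=\pm\Pi_\pm\D v$ by \eqref{eq:anti}, so $\abs{P_Nv}\le\abs{\D v}+C\abs{v}$.
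\end{proof}

We also need to know that spin antiparallel to the field costs an energy of about $2\abs{B}$.

\begin{lem}\label{lem:antipar}
Let $u\in C_0^\infty(U,\C^2)$. Suppose $Su=\mp u$ and $\pm b\ge0$ on $\supp u$. Then
\[
2\int\abs{b}\abs{u}^2\le\norm{\D u}^2+C\norm{u}\bigl(\norm{\D u}+\norm{u}\bigr).
\]
\end{lem}

\begin{proof}
By \eqref{eq:lich}, $\norm{\D u}^2=\norm{Pu}^2+\int\abs{b}\abs{u}^2$; in particular $\norm{Pu}\le\norm{\D u}$. As $\sigma_\nu$ anticommutes with $S$, the spinor $\sigma_\nu u$ has the opposite spin. Applying \eqref{eq:lich} to this spinor and discarding $\norm{\D(\sigma_\nu u)}^2$ gives
\[
\int\abs{b}\abs{u}^2\le\norm{P(\sigma_\nu u)}^2\le\bigl(\norm{Pu}+C\norm{u}\bigr)^2.
\]
The result follows by combining these observations.
\end{proof}

\section{Magnetic walls}\label{sec:walls}

A wall is described by a profile $a$ for the potential, together with a weight $z$ which will be used to estimate spinors inside it.

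\begin{lem}\label{lem:profile}
Let $1<\mu\le11/10$ and $\delta>0$. There exist $r>0$ and real functions $a,z\in C_0^\infty(0,\delta)$ such that
\begin{enumerate}
\item[\textup{(i)}] $\abs{a(t)}\le t^{-1}$ and $\abs{a'(t)}\le\frac12\mu^5t^{-2}$, while $a'(t)=\frac12\mu^4t^{-2}$ on $\supp z$;
\item[\textup{(ii)}] $0\le z\le1$ and $\abs{z'(t)}\le\mu z(t)/t+1$, while $z\ge\frac12$ on $[r,2r]$.
\end{enumerate}
\end{lem}

\begin{proof}
Define $\Lambda$ by $\log\Lambda=2/(\mu-1)$ and fix $T>0$ with $2T\Lambda<\delta$. Choose $r\in(0,T/2)$ with $2(2r/T)^\mu\le T$. Then choose $s\in(0,r/2)$ with $2(4s/r)^\mu\le s$; this is possible since $\mu>1$. Put
\[
w(t)=\Bigl(\frac{2}{t/r+r/t}\Bigr)^{\mu},\qquad
z(t)=w(t)\,\vartheta(t/s)\bigl(1-\vartheta(t/T)\bigr).
\]
We have $\abs{w'}\le\mu w/t$ and $w\le\min\{1,(2t/r)^\mu,(2r/t)^\mu\}$, while $w\ge(4/5)^2$ on $[r,2r]$. Differentiating the two cut-offs produces terms supported in $[s,2s]$ and $[T,2T]$ respectively. Each is bounded by $1$, by the choice of $s$ and $r$. This gives (ii), with $\supp z\subset[s,2T]$.

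Now set
\[
\kappa(t)=\vartheta\Bigl(2+\frac{\log(t/s)}{\log\Lambda}\Bigr)\,
\vartheta\Bigl(2-\frac{\log(t/(2T))}{\log\Lambda}\Bigr).
\]
Then $\kappa=1$ on $[s,2T]$, $\supp\kappa\subset[s/\Lambda,2T\Lambda]$ and $\abs{t\kappa'(t)}\le\mu-1$. The function $a(t)=-\frac12\mu^4\kappa(t)/t$ therefore satisfies (i).
\end{proof}

We can now construct the potential. Fix any $n_0\in\N$, and for $n\ge n_0$ put
\begin{equation}\label{eq:mu}
\mu_n=1+\frac1{10\sqrt n}.
\end{equation}
Thus $\mu_n\to1$, while $\sum_n(\mu_n-1)^2=\infty$. Taking the pairs $(n,\alpha)$ in lexicographic order, we choose disjoint intervals $I_{n,\alpha}$ as follows.

Pick a positive $\delta\le\min\{d_0/4,1/n\}$ which lies below all the previous intervals, and is small enough that
\begin{equation}\label{eq:h}
\mu_n^{-1}\le h_\alpha\le\mu_n\quad\text{on $W_\alpha\times(0,\delta)$.}
\end{equation}
Apply Lemma \ref{lem:profile} with $\mu_n$ and $\delta$ to get $r_1,a_1,z_1$. Choose $\delta_1>0$ below $\supp a_1$, and apply the lemma with $\mu_n$ and $\delta_1$ to get $r_2,a_2,z_2$. Note that $2r_2<r_1$. Choose $\delta'>0$ below $\supp a_2$, set $I_{n,\alpha}=(\delta',\delta)$, and define
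\begin{equation}\label{eq:defA}
A=\beta_\alpha\bigl(a_1(d)-a_2(d)\bigr)\nabla y_\alpha\quad\text{on $\partial\Omega\times I_{n,\alpha}$.}
\end{equation}
We take $A=0$ at all remaining points of $\Omega$.

The intervals accumulate only at $0$, so $A$ is smooth on $\Omega$. By \eqref{eq:curl}, \eqref{eq:h} and Lemma \ref{lem:profile}(i),
\begin{equation}\label{eq:Bbound}
d^2\abs{B}\le\tfrac12\mu_n^6+Cd\le\tfrac12\mu_n^6+C/n\quad\text{on $\partial\Omega\times I_{n,\alpha}$,}
\end{equation}
where the term $Cd$ comes from $\nabla\beta_\alpha$. The sets
\[
U_{n,\alpha}=W'_\alpha\times I_{n,\alpha}
\]
are pairwise disjoint, and on $U_{n,\alpha}$ we have $B=bN$ with $b=\bigl(a_1'(d)-a_2'(d)\bigr)h$. Thus Section \ref{sec:symm} applies on each of them. Moreover
\begin{equation}\label{eq:bsign}
2b\ge\mu_n^3d^{-2}\ \text{ if $d\in\supp z_1$,}\qquad
2b\le-\mu_n^3d^{-2}\ \text{ if $d\in\supp z_2$.}
\end{equation}

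\section{Regularity at the boundary}\label{sec:reg}

Throughout this section $A$ is the potential \eqref{eq:defA} and $\psi\in L^2(\Omega,\C^2)$ solves $\HH\psi=-\psi$. By ellipticity $\psi$ is smooth in $\Omega$. Our goal is to show that $\psi\in\Dom(\overline{\D})$.

\begin{lem}\label{lem:M}
The function $M=\abs{\psi}+d\abs{P\psi}$ belongs to $L^2(\Omega)$.
\end{lem}

\begin{proof}
Let $\zeta=\max\{d-\epsilon,0\}$ with $\epsilon>0$. Then \eqref{eq:ims} gives $\norm{\D(\zeta\psi)}\le\norm{\psi}$. As $d^2\abs{B}\le C$, \eqref{eq:lich} leads to $\norm{P(\zeta\psi)}\le C\norm{\psi}$, and hence to $\norm{\zeta P\psi}\le C\norm{\psi}$. Now let $\epsilon\to0$.
\end{proof}

For the next two lemmas we fix $(n,\alpha)$ and write $U=U_{n,\alpha}$ and $\mu=\mu_n$. On $W\times(0,d_0)$ put $\psi_\pm=\Pi_\pm\psi$; note that $\abs{\psi_\pm}+d\abs{P\psi_\pm}\le CM$. If $\zeta$ is smooth with $0\le\zeta\le1$, Proposition \ref{prop:decouple} applied to $v=\zeta^2\psi_\pm$ gives
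\begin{equation}\label{eq:offdiag}
\abs{\Pi_\mp\HH(\zeta^2\psi_\pm)}\le C\bigl(\abs{\D(\zeta\psi_\pm)}+\abs{\nabla\zeta}\abs{\psi_\pm}+M\bigr)\quad\text{on $U$.}
\end{equation}

We first show that each spin component is small in a layer of the wall to which it is antiparallel. Let
\[
L_1=\supp\varphi\times[r_1,2r_1]\quad\text{and}\quad L_2=\supp\varphi\times[r_2,2r_2],
\]
and define $K\ge0$ by
\[
K^2=\int_{L_1}\bigl(\abs{\D\psi_-}^2+d^{-2}\abs{\psi_-}^2\bigr)+\int_{L_2}d^{-2}\abs{\psi_+}^2.
\]

\begin{lem}\label{lem:wall}
We have $K\le C(\mu-1)^{-1}\norm{M}_{L^2(U)}$.
\end{lem}

\begin{proof}
Put $\zeta=\widetilde\varphi\,z_1(d)\in C_0^\infty(U)$ and $u=\zeta\psi_-$. Write
\[
m=\norm{M}_{L^2(U)},\qquad F=\norm{\D u},\qquad G=\norm{u/d},\qquad Z=\norm{\abs{\nabla\zeta}\psi_-}.
\]
Lemma \ref{lem:profile}(ii) gives $\abs{\nabla\zeta}\le\mu\zeta/d+C$, so $Z\le\mu G+Cm$. Since $\psi_-=\psi-\psi_+$ and $\HH\psi=-\psi$, \eqref{eq:ims} becomes
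\[
F^2=Z^2-\norm{u}^2-\re\bigl(\psi_+,\HH(\zeta^2\psi_-)\bigr).
\]
The last term is at most $Cm(F+Z+m)$ by \eqref{eq:offdiag}. Hence
\begin{equation}\label{eq:upper}
F^2\le\mu^2G^2+Cm(F+G+m),
\end{equation}
and in particular $F\le C(G+m)$. In the other direction, Lemma \ref{lem:antipar} and \eqref{eq:bsign} give
\[
\mu^3G^2\le F^2+Cm(F+m).
\]
Combining this with \eqref{eq:upper} we get $(\mu-1)G^2\le Cm(G+m)$. It follows that $G$, $F$ and $Z$ are all at most $C(\mu-1)^{-1}m$.

On $L_1$ we have $\zeta\ge\frac12$ and $\zeta\abs{\D\psi_-}\le\abs{\D u}+\abs{\nabla\zeta}\abs{\psi_-}$, so the integral over $L_1$ satisfies the required bound. For $L_2$ we repeat the argument with $z_2$ in place of $z_1$, and with the roles of $\psi_+$ and $\psi_-$ exchanged.
\end{proof}

We now remove $\psi_-$ in the layer $L_1$ and $\psi_+$ in the layer $L_2$. Put
\[
\phi=\varphi\,\bigl(1-\vartheta(4d/d_0)\bigr),\qquad
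\vartheta_1=\vartheta(d/r_1),\qquad\vartheta_2=\vartheta(d/r_2).
\]
The function $\phi$ does not depend on $n$. Define
\[
v=\phi\,(\vartheta_2\psi_++\vartheta_1\psi_-)\in C_0^\infty(\Omega,\C^2).
\]
Then $\abs{v}\le\abs{\psi}$, and $v=\phi\psi$ where $d\ge1/n$.

\begin{lem}\label{lem:glue}
We have $\norm{\D v}\le C(\norm{M}+K)$.
\end{lem}

\begin{proof}
All integrals are taken over $W\times(0,d_0)$. Set
\[
\chi=\phi\vartheta_2,\qquad g=1-\vartheta_1,\qquad
\widetilde\psi=\psi-g\psi_-=\psi_++\vartheta_1\psi_-.
\]
Since $\vartheta_2=1$ on $\supp\vartheta_1$ we have $v=\chi\widetilde\psi$ and $\chi^2\widetilde\psi=\chi^2\psi_++\phi^2\vartheta_1\psi_-$. Thus \eqref{eq:ims} gives
\begin{align}
\norm{\D v}^2={}&\norm{\abs{\nabla\chi}\widetilde\psi}^2+\re(\HH\psi,\chi^2\widetilde\psi)\notag\\
&-\re\bigl(\D(g\psi_-),\D(\phi^2\vartheta_1\psi_-)\bigr)-\re\bigl(g\psi_-,\HH(\chi^2\psi_+)\bigr).\label{eq:four}
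\end{align}
We consider the four terms on the right in turn.

Outside $L_2$ we have $\abs{\nabla\chi}\le C$. On $L_2$ we have $\abs{\nabla\chi}\le C/d$ and $\widetilde\psi=\psi_+$. Hence
\begin{equation}\label{eq:gradchi}
\norm{\abs{\nabla\chi}\psi_+}\le\norm{\abs{\nabla\chi}\widetilde\psi}\le C(\norm{M}+K).
\end{equation}
The second term in \eqref{eq:four} is $-\int\chi^2(\abs{\psi_+}^2+\vartheta_1\abs{\psi_-}^2)\le0$. The integrand of the third term is supported in $L_1$, where $\abs{\nabla\vartheta_1}\le4/d$. This term is therefore at most $CK^2$.

The integrand of the last term is supported in $\supp\varphi\times[r_2,2r_1]\subset U$. On this set $\chi\psi_+=v-\phi\vartheta_1\psi_-$, and $\D(\phi\vartheta_1\psi_-)$ vanishes outside $L_1$. So the $L^2$ norm of $\D(\chi\psi_+)$ over this set is at most $\norm{\D v}+CK$. By \eqref{eq:offdiag} and \eqref{eq:gradchi} the last term is then at most
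\[
C\norm{M}\bigl(\norm{\D v}+\norm{M}+K\bigr).
\]
Altogether $\norm{\D v}^2\le C(\norm{M}+K)^2+C\norm{M}\norm{\D v}$, which gives the result.
\end{proof}

\begin{prop}\label{prop:dom}
We have $\psi\in\Dom(\overline{\D})$.
\end{prop}

\begin{proof}
Fix $\alpha$, and let $v_n$ be the spinor $v$ associated with $(n,\alpha)$. The sets $U_{n,\alpha}$ are disjoint, so $\sum_n\norm{M}_{L^2(U_{n,\alpha})}^2<\infty$ by Lemma \ref{lem:M}. In view of \eqref{eq:mu} we must have $\norm{M}_{L^2(U_{n,\alpha})}\le\mu_n-1$ for infinitely many $n$. Along this subsequence $\norm{\D v_n}$ is bounded, by Lemmas \ref{lem:wall} and \ref{lem:glue}.

Dominated convergence gives $v_n\to\phi_\alpha\psi$ in $L^2$. The graph of $\overline\D$ is weakly closed, so $\phi_\alpha\psi\in\Dom(\overline\D)$. It remains to note that $1-\sum_\alpha\phi_\alpha\in C_0^\infty(\Omega)$.
\end{proof}

\section{An integrated Kato inequality}\label{sec:kato}

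From now on $A\in C^\infty(\Omega,\R^3)$ is arbitrary. To compare $P\psi$ with $\nabla\abs{\psi}$ we again split the derivatives of $\psi$ relative to a spin direction. This time we use the direction determined by $\psi$ itself, so nothing needs to be known about the direction of $B$.

\begin{prop}\label{prop:kato}
For each $\epsilon>0$ there is a constant $C_\epsilon$, depending only on $\epsilon$, such that
\[
2\norm{\nabla\abs{\psi}}^2\le(1+\epsilon)\norm{P\psi}^2+C_\epsilon\norm{\D\psi}^2
\]
for all $\psi\in C_0^\infty(\Omega,\C^2)$.
\end{prop}

\begin{proof}
Set $f=\abs{\psi}^2$ and $X_j=\ipd{\psi}{\sigma_j\psi}$. Then $\abs{X}=f$ and
\begin{equation}\label{eq:dX}
\nabla_if=2\re\ipd{\psi}{\ri P_i\psi},\qquad
\nabla_iX_j=2\re\ipd{\psi}{\sigma_j\ri P_i\psi}.
\end{equation}
The vector field $V=\nabla_XX-(\Div X)X$ satisfies
\[
\Div V=(\nabla_iX_j)(\nabla_jX_i)-(\Div X)^2.
\]
By \eqref{eq:dX}, $\abs{\Div V}\le Cf\abs{P\psi}^2$ and $\abs{V.\nabla f}\le Cf^2\abs{P\psi}^2$ for an absolute constant $C$. For $\eta>0$ the divergence of $V/(f+\eta)$ has integral $0$, vanishes where $\psi=0$, and is bounded by $2C\abs{P\psi}^2$. Letting $\eta\to0$ we get
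\begin{equation}\label{eq:null}
\int_{\{\psi\neq0\}}J=0,\quad\text{where}\quad J=\frac{\Div V}{f}-\frac{V.\nabla f}{f^2}.
\end{equation}

Now fix a point at which $\psi\ne0$. After rotating the coordinates and applying a corresponding constant unitary matrix to $\psi$, we may assume $\psi=\abs{\psi}(1,0)$ at this point. Write
\[
\ri P_i\psi=\abs{\psi}\,(p_i+\ri q_i,\ k_i+\ri l_i)
\]
with $\xi=(p,q,k,l)\in\R^{12}$. Then $\abs{P\psi}^2=f\abs{\xi}^2$ and $\nabla\abs{\psi}=\abs{\psi}\,p$. Also $\abs{\D\psi}^2=f\abs{R\xi}^2$, where $R:\R^{12}\to\R^4$ is given by
\[
R\xi=(k_1+l_2+p_3,\ \ l_1-k_2+q_3,\ \ p_1-q_2-k_3,\ \ q_1+p_2-l_3).
\]
At our point $X=(0,0,f)$, while \eqref{eq:dX} gives $\nabla_iX=2f(k_i,l_i,p_i)$ and $\nabla_if=2fp_i$. Hence
\begin{align*}
\Div V&=8f^2\bigl(k_2l_1-k_1l_2+p_1k_3+p_2l_3-p_3(k_1+l_2)\bigr),\\
V.\nabla f&=4f^3\bigl(p_1k_3+p_2l_3-p_3(k_1+l_2)\bigr).
\end{align*}
It follows that
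\begin{equation}\label{eq:pointwise}
\abs{P\psi}^2+\tfrac12J-2\abs{\nabla\abs{\psi}}^2=f\,\Phi(\xi),
\end{equation}
where $\Phi$ is the quadratic form
\[
\Phi(\xi)=\abs{\xi}^2-2\abs{p}^2+4(k_2l_1-k_1l_2)+2(p_1k_3+p_2l_3)-2p_3(k_1+l_2).
\]
If $R\xi=0$ then $q=(l_3-p_2,\,p_1-k_3,\,k_2-l_1)$ and $k_1+l_2=-p_3$. Substituting,
\[
\Phi(\xi)=2k_3^2+2l_3^2+\tfrac12p_3^2+\tfrac32(k_1-l_2)^2+2(k_2^2+k_2l_1+l_1^2)\ge0.
\]
A general $\xi$ can be written as $\xi'+\xi''$ with $R\xi'=0$, $\abs{\xi'}\le\abs{\xi}$ and $\abs{\xi''}\le C\abs{R\xi}$. Therefore
\[
\Phi(\xi)\ge-C\abs{\xi}\abs{R\xi}\ge-\epsilon\abs{\xi}^2-C_\epsilon\abs{R\xi}^2.
\]
Insert this in \eqref{eq:pointwise}, integrate over $\{\psi\ne0\}$ and use \eqref{eq:null}. The result follows, since $\nabla\abs{\psi}=0$ almost everywhere on $\{\psi=0\}$.
\end{proof}

\begin{rem}\label{rem:kato}
Where $\D\psi=0$ one has the pointwise inequality $\frac32\abs{\nabla\abs{\psi}}^2\le\abs{P\psi}^2$ (see \cite{CGH}); Frank and Loss applied it to zero modes in \cite{FL}. It would only give $3/8$ in \eqref{eq:threshold}. Wang and Zhang (\cite{WZ1}, \cite{WZ2}) improved on the pointwise argument for zero modes on spheres. In \cite{WZ2} they integrate by parts against a form built from the spinor, with the conformal power of $\abs{\psi}$ as a weight. Proposition \ref{prop:kato} is in the same spirit, but concerns $\abs{\psi}$ itself and holds for all spinors. The quantity $J$ is a weighted version of the saddle-splay null Lagrangian from the theory of liquid crystals (see \cite{HKL}). The constant $2$ is optimal: a larger one would raise the bound in Theorem \ref{thm:main}(i), contradicting part (ii).
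\end{rem}

\begin{cor}\label{cor:hardy}
Let $U\subset\partial\Omega\times(0,d_0)$ be open. Suppose $\abs{B}\le\lambda d^{-2}+C_0d^{-1}$ on $U$, where $0\le\lambda<1/2$. Then
\[
\norm{\psi/d}\le C\bigl(\norm{\D\psi}+\norm{\psi}\bigr)
\]
for all $\psi\in C_0^\infty(U,\C^2)$, where $C$ depends only on $\Omega$, $\lambda$ and $C_0$.
\end{cor}

\begin{proof}
Put $u=\abs{\psi}$. Expanding $\norm{\nabla u-u\nu/(2d)}^2\ge0$ and integrating by parts gives
\[
\norm{\nabla u}^2\ge\frac14\norm{\psi/d}^2-\frac12\int\frac{\Delta d}{d}\abs{\psi}^2,
\]
and $\Delta d$ is bounded on the collar. By \eqref{eq:lich},
\[
\norm{P\psi}^2\le\norm{\D\psi}^2+\lambda\norm{\psi/d}^2+C_0\norm{\psi/d}\norm{\psi}.
\]
Choose $\epsilon>0$ with $(1+\epsilon)\lambda<\frac12$. Proposition \ref{prop:kato} then gives
\[
\bigl(\tfrac12-(1+\epsilon)\lambda\bigr)\norm{\psi/d}^2\le C\norm{\D\psi}^2+C\norm{\psi/d}\norm{\psi},
\]
from which the result follows.
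\end{proof}

\section{Proof of the main result}\label{sec:proof}

We will use the Kato-Rellich theorem in the following form (see \cite[Theorem X.12]{RS}). Let $T$ be essentially self-adjoint and let $T'$ be symmetric on the same domain. If $\norm{T'\psi}\le c\norm{T\psi}+c'\norm{\psi}$ on this domain with $c<1$, then $T+T'$ is essentially self-adjoint.

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
By \eqref{eq:PtoD} we may suppose that $\D_A$ is essentially self-adjoint. Assume \eqref{eq:threshold} fails at some $x_0\in\partial\Omega$. Then there are $\lambda<1/2$, $\delta\in(0,d_0/2)$ and a coordinate neighbourhood $W_0\subset\partial\Omega$ of $x_0$ such that $\abs{B}\le\lambda d^{-2}$ on $W_0\times(0,2\delta)$.

We begin by changing the gauge. In the coordinates $(x',t)=(\pi,d)$ put
\[
\theta(x',t)=\int_\delta^t(A.\nu)(x',s)\,\rd s.
\]
The potential $A-\nabla\theta$ has no normal component. The $t$-derivatives of its two tangential coordinate components are therefore components of the magnetic field, and so are $O(t^{-2})$. Integrating from $t=\delta$ we find that $\abs{A-\nabla\theta}\le C/d$ near $x_0$. After multiplying $\theta$ by a cut-off which equals $1$ near $x_0$, we obtain a smooth gauge transformation on all of $\Omega$. Hence we may assume there is a ball $\mathcal B$ centred at $x_0$, of radius less than $d_0$, with
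\[
\abs{A}\le C/d\quad\text{and}\quad\abs{B}\le\lambda d^{-2}\quad\text{on $\mathcal B\cap\Omega$.}
\]

Choose $[0,1]$-valued $\zeta,\widetilde\zeta\in C_0^\infty(\mathcal B)$ with $\zeta=1$ near $x_0$ and $\widetilde\zeta=1$ on $\supp\zeta$. For $t\in[0,1]$ set $A_t=(1-t\zeta)A$. On $\mathcal B\cap\Omega$ we have $\abs{\Curl A_t}\le\lambda d^{-2}+C_0d^{-1}$, with $C_0$ independent of $t$. If $\psi\in C_0^\infty(\Omega,\C^2)$ we can apply Corollary \ref{cor:hardy} to $\widetilde\zeta\psi$, obtaining
\[
\norm{\zeta\,\sigma.A\,\psi}\le C\norm{\widetilde\zeta\psi/d}\le C_1\bigl(\norm{\D_{A_t}\psi}+\norm{\psi}\bigr)
\]
with $C_1$ independent of $t$. Now $\D_{A_{t'}}=\D_{A_t}+(t'-t)\zeta\,\sigma.A$. By the Kato-Rellich theorem, essential self-adjointness passes from $t$ to $t'$ whenever $\abs{t-t'}<1/C_1$. After finitely many steps we see that $\D_{A_1}$ is essentially self-adjoint. In particular its adjoint is symmetric.

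However $A_1=0$ near $x_0$. Take a non-zero $e\in\C^2$ with $\sigma.\nu(x_0)\,e=e$, and let $\psi=\rho e$, where $\rho\in C_0^\infty(\R^3)$ is real, $\rho(x_0)=1$, and $\supp\rho$ is a small neighbourhood of $x_0$. The restriction of $\psi$ to $\Omega$ lies in the domain of $\D_{A_1}^*$. By the divergence theorem
\[
\abs{(\D_{A_1}^*\psi,\psi)-(\psi,\D_{A_1}^*\psi)}=\Bigl\lvert\int_{\partial\Omega}\rho^2\ipd{e}{\sigma_\nu e}\Bigr\rvert.
\]
The right hand side is positive if $\supp\rho$ is small enough, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $A$ be given by \eqref{eq:defA}, and suppose $\psi\in L^2$ solves $\HH\psi=-\psi$. By Proposition \ref{prop:dom} there are $\psi_n\in C_0^\infty(\Omega,\C^2)$ with $\psi_n\to\psi$ and $\D\psi_n\to\overline\D\psi$ in $L^2$. We have
\[
-(\psi,\psi_n)=(\psi,\HH\psi_n)=(\overline\D\psi,\D\psi_n).
\]
In the limit $-\norm{\psi}^2=\norm{\overline\D\psi}^2$, so $\psi=0$. Thus $\HH_A$ is essentially self-adjoint, and by \eqref{eq:PtoD} so is $\D_A$. At each boundary point the upper limit of $d^2\abs{B}$ is at most $1/2$ by \eqref{eq:Bbound}, and at least $1/2$ by part (i).
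\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\lambda<1/2$ we apply Theorem \ref{thm:main}(i). If $\lambda>1/2$ we choose $n_0$ in Section \ref{sec:walls} so large that the right hand side of \eqref{eq:Bbound} is at most $\lambda$ for all $n\ge n_0$.
\end{proof}

\end{document}
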